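# Two Batches Suffice: Short Proofs for Batch Exchanges with Constant Function Market Makers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batch exchanges settle all orders at common prices, and constant function market makers (CFMMs) can supply them with liquidity. Ramseyer, Goyal, Goel, and Mazières showed that the combination has a cost. An exchange that is Pareto optimal for its limit orders can neither keep the spot prices of its CFMMs coherent nor let each CFMM's trade depend only on its own state and the batch prices.

We give one short proof of both impossibilities. It uses two assets, two CFMMs, and two batches with a single order each. Both batches clear at price 1, every reserve and trade is an integer below 7, and no classification of trading rules is needed.

We also give a short proof that their convex program for two-asset weak gross substitute demands is correct. One substitution turns its objective into a sum of nonnegative penalties, which vanish exactly at equilibrium.

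## 1 Introduction

A batch exchange collects orders for a period and then executes them together at one set of prices. This removes much of the advantage of arriving first [Budish et al. 2015]. A CFMM is an automated trader that accepts any trade which does not lower a fixed function of its reserves. Inside a batch, that requirement usually leaves a range of feasible trades, and the exchange must choose among them.

Ramseyer et al. [2024] studied this choice axiomatically. Their main result is that serving the limit orders as well as possible conflicts with each of two guarantees for the CFMMs. Their second contribution is a convex program for computing equilibria. We reprove both in full, using the original definitions and none of the original lemmas.

### 1.1 Preliminaries

#### 1.1.1 Constant Function Market Makers

A CFMM has a *state* $x$, its nonnegative vector of reserves, and a *trading function* $f$. On the positive orthant, $f$ is nonnegative, nondecreasing, differentiable, and strictly quasi-concave. Its *spot price* for asset $A$ in units of asset $B$ is $(\partial f/\partial x_A)/(\partial f/\partial x_B)$.

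Our examples use only $x_Ax_B$ and $x_Ax_B^2$. These are admissible because their logarithms are increasing and strictly concave.

#### 1.1.2 Limit Orders

The limit sell order $(A,B,k,r)$ is an agent who owns $k>0$ units of $A$ and has utility $rz_A+z_B$, where $r\ge0$. At the exchange rate $\rho=p_A/p_B$, its best affordable bundle has utility $k\max(r,\rho)$. It sells all of its $A$ when $\rho>r$.

### 1.2 Our Results

#### 1.2.1 The Impossibility Theorems

The two parts of the main result of Ramseyer et al. [2024] are the following. The properties are defined in §3.

**Theorem 1.1.** *No batch exchange guarantees both Pareto optimality for limit orders and preservation of price coherence (PPC) for CFMMs.*

**Theorem 1.2.** *No batch exchange guarantees both Pareto optimality for limit orders and a locally computable response (LCR) for CFMMs.*

The original proof of Theorem 1.1 exhibits a batch with optimal price $(8+\sqrt{10})/9$ and leaves the computation to the reader. The original proof of Theorem 1.2 is a separate argument. It divides all trading rules into three cases and refutes each, the last with a three-asset market.

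We fix the price first and then choose the order. If a lone order sells exactly as much as the CFMMs can absorb at price 1, Pareto optimality forces that price and every trade (Lemma 3.2). One such batch proves Theorem 1.1. Comparing it with a second proves Theorem 1.2.

#### 1.2.2 Equilibrium Computation

Theorem 4.2 is the convex program of Ramseyer et al. [2024, §5.2]. The original analysis bounds three sums against one another and follows the equality cases separately for CFMMs and for limit orders. We index each seller's stock by quantity instead of by price. The two kinds of seller then contribute the same formula, and a single identity proves correctness.

We do not revisit the other results of that paper, such as those on concentrated liquidity or on existence and rationality of equilibria. None is needed here.

### 1.3 Related Work

The model and the three theorems are due to Ramseyer et al. [2024], and three ingredients of our impossibility proof also come from that paper:

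- Our trading functions are those of their example for Theorem 1.1, with the assets renamed.
- Lemma 3.2 is a relative of their proposition that maximal CFMM trades are Pareto optimal in coherent two-asset batches.
- They refute a local rule by two batches with equal prices in a proposition about trade volume.

Our contribution is the choice of instances, which makes the case analysis and the solution of polynomial equations unnecessary. We know of no earlier simplification of these two proofs. The recent impossibility results of Li et al. [2026] and Peng [2026] for uniform-price mechanisms concern incentive compatibility, which is a different property.

The convex program extends that of Devanur et al. [2016] for linear markets. We borrow their cancellation of log-prices along a circulation and their use of relative entropy. The closest later work is by Yuhjtman [2023, §7], who treats a related program for continuous supply functions. That treatment uses perspectives of two auxiliary convex functions, one defined as a supremum of affine functions.

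Our identity (5) is a form of the inequality of Young [1912], and we claim no novelty for that principle. What §4 adds is a direct calculation with the original objective. It needs no conjugate function and covers discontinuous limit orders together with CFMMs.

## 2 Axioms of Batch Exchanges with CFMMs

We recall the axioms of Ramseyer et al. [2024]. Participant $i$ enters a batch with bundle $x_i$ and leaves with bundle $z_i\ge0$. A CFMM holds only the assets it trades.

**Definition 2.1 (Market Equilibrium).** Positive prices $p$ and bundles $z_i$ form a *market equilibrium* if they satisfy four axioms.

1. *Asset conservation:* $\sum_i z_i=\sum_i x_i$.
2. *Uniform prices:* $p\cdot z_i\le p\cdot x_i$ for every participant.
3. *Best response:* each limit order receives a best affordable bundle.
4. *Non-decreasing trading functions:* $f_i(z_i)\ge f_i(x_i)$ for every CFMM.

By Axiom 1, the two sides of Axiom 2 have the same sum over all participants. Hence $p\cdot z_i=p\cdot x_i$ for each $i$. In particular, a CFMM on $A$ and $B$ changes its state by $(t,-\rho t)$ for some real $t$, where $\rho=p_A/p_B$.

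A *batch exchange* selects a market equilibrium for each batch.

## 3 Conflicts Between Desirable Properties

### 3.1 Pareto Optimality

**Definition 3.1 (Pareto Optimality).** An equilibrium is *Pareto optimal* if no equilibrium of the same batch is at least as good for every limit order and better for one.

We use two CFMMs, each with two marked states written as $(x_A,x_B)$.

| CFMM | Trading function | State $u_j$ | State $v_j$ | Value at both states | Spot price at $u_j$ | Spot price at $v_j$ |
|---|---|---|---|---|---|---|
| $C_1$ | $f_1=x_Ax_B$ | $(1,3)$ | $(3,1)$ | $3$ | $3$ | $1/3$ |
| $C_2$ | $f_2=x_Ax_B^2$ | $(1,6)$ | $(4,3)$ | $36$ | $3$ | $3/8$ |

Moving between $u_j$ and $v_j$ is a trade at price 1. Neither CFMM can go further at that price, because

$$f_1(1+t,3-t)-3=t(2-t),\qquad f_2(1+t,6-t)-36=t(3-t)(8-t). \tag{1}$$

Thus, among the nonnegative states on the line through $u_j$ and $v_j$, those with $f_j\ge f_j(u_j)$ form exactly the segment from $u_j$ to $v_j$.

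**Lemma 3.2.** *Let each $C_j$ start at $u_j$ or $v_j$. Let the only order be $(A,B,k,\frac12)$, where $k>0$ is the amount of $A$ needed to bring the CFMMs to $v_1$ and $v_2$. Then every Pareto optimal equilibrium has $p_A=p_B$ and leaves the CFMMs at $v_1$ and $v_2$.*

*The same holds with $A$ and $B$ exchanged and $u_j$ in place of $v_j$.*

*Proof.* Let $x_j$ be the starting state and write $v_j=x_j+(c_j,-c_j)$, so that $c_j\ge0$ and $c_1+c_2=k$. Moving both CFMMs to $v_j$ at price 1 is an equilibrium, and it gives the order utility $k$. A Pareto optimal equilibrium therefore has $\rho=p_A/p_B\ge1$, and the order sells everything.

So $C_j$ ends at $x_j+(t_j,-\rho t_j)$, where $t_1+t_2=k$. If $t_j>0$, then

$$f_j(x_j)\ \le\ f_j\big(x_j+(t_j,-\rho t_j)\big)\ \le\ f_j\big(x_j+(t_j,-t_j)\big),$$

and (1) gives $t_j\le c_j$. The same bound is trivial if $t_j\le0$. The sums agree, so $t_j=c_j$ for both $j$.

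For a $j$ with $c_j>0$, the two ends of the display are now equal. Since $f_j$ is strictly increasing in $x_B$, this forces $\rho=1$.

We used only the segment property and strict monotonicity, so the argument also applies in the other direction. ∎

### 3.2 Price Coherence

**Definition 3.3 (PPC).** CFMMs are *price coherent* if there is a positive vector $q$ such that each CFMM trading a pair $(A,B)$ has spot price $q_A/q_B$. An exchange satisfies *PPC* if CFMMs that are coherent before a batch are always coherent after it.

**Theorem 1.1 (restated).** *No batch exchange guarantees both Pareto optimality and PPC.*

*Proof.* In **Batch I**, the CFMMs start at $u_1$ and $u_2$, and the order is $(A,B,5,\frac12)$. Both spot prices are $3$. By Lemma 3.2, a Pareto optimal exchange moves the CFMMs to $v_1$ and $v_2$. Their spot prices there are $1/3$ and $3/8$, which differ. ∎

### 3.3 Locally Computable Response

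**Definition 3.4 (LCR).** A CFMM has a *locally computable response* if its final state is a function $F(x,f,p)$ of its initial state, its trading function, and the batch prices, and $F$ is unchanged by rescaling $p$.

**Theorem 1.2 (restated).** *No batch exchange guarantees both Pareto optimality and LCR.*

*Proof.* In **Batch II**, the CFMMs start at $u_1$ and $v_2$, and the order is $(B,A,3,\frac12)$. By Lemma 3.2, a Pareto optimal exchange sets $p_A=p_B$ and leaves $C_1$ at $u_1$. In Batch I it also sets $p_A=p_B$, but moves $C_1$ from $u_1$ to $v_1$. So $F(u_1,f_1,(1,1))$ would equal both $u_1$ and $v_1$. ∎

This completes the proof of the main result. Batch II starts from unequal spot prices, which the model permits. Although the theorem does not require it, Appendix A shows that the conflict remains when all inputs are coherent.

## 4 A Convex Program for Two-Asset Demands

### 4.1 From Supply Functions to Limit Prices

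As in Ramseyer et al. [2024, §5], a market is a finite list of *supply functions*. Entry $i$ sells $S_i(\rho)$ units of $A_i$ for $B_i$ when the exchange rate is $\rho>0$. Its total stock is $k_i=S_i(\infty)\in(0,\infty)$. A limit order contributes one entry, and a two-asset CFMM contributes one for each direction in which it trades. Weak gross substitutability takes the form of monotonicity of the $S_i$.

Entries are of two types.

- For $i\in\mathcal J$, the function $S_i$ is nondecreasing and differentiable, with derivative $s_i$ and $S_i(0^+)=0$. We identify its values with singletons.
- For $i\in\mathcal K$, there is a threshold $r_i\ge0$. The supply is $0$ below $r_i$, the interval $[0,k_i]$ at $r_i$, and $k_i$ above $r_i$.

The condition $S_i(0^+)=0$ is implicit in the original argument. Stock that is sold at every price can be listed separately, with threshold $0$.

An *equilibrium* consists of positive prices and amounts $t_i\in S_i(p_{A_i}/p_{B_i})$ such that every asset is conserved when each entry sells $t_i$ at these prices.

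**Definition 4.1 (Inverse Supply).** Let $R_i(u)=\sup\{r>0:\max S_i(r)\le u\}$, with $\sup\emptyset=0$.

The function $R_i$ is nondecreasing, and $R_i(u)$ is the limit price of the $u$-th unit of stock. For $t\in[0,k_i]$,

$$t\in S_i(\rho)\iff R_i\le\rho\text{ on }(0,t)\ \text{ and }\ R_i\ge\rho\text{ on }(t,k_i). \tag{2}$$

For $i\in\mathcal K$ we have $R_i=r_i$ on $(0,k_i)$, and (2) restates the definition. For $i\in\mathcal J$, continuity gives $R_i(u)<\rho$ when $u<S_i(\rho)$ and $R_i(u)>\rho$ when $u>S_i(\rho)$, which implies (2).

### 4.2 Convex Program

The variables are the prices $p$ and the values $y_i$ sold. Abbreviate

$$a_i=p_{A_i},\qquad b_i=p_{B_i},\qquad \rho_i=a_i/b_i,\qquad t_i=y_i/a_i.$$

Put $g_i(t)=\int_0^{R_i(t)}s_i(r)\ln(1/r)\,dr$ for $i\in\mathcal J$, and $g_i(t)=\min(k_i,t)\ln(1/r_i)$ for $i\in\mathcal K$. The program minimizes

$$\Phi=\sum_{i\in\mathcal J}a_i\int_0^\infty s_i(r)\ln\frac{a_i}{\min(a_i,b_ir)}\,dr+\sum_{i\in\mathcal K}a_ik_i\ln\frac{a_i}{\min(a_i,b_ir_i)}-\sum_i a_i\,g_i(t_i)$$

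subject to, for every asset $C$ and every entry $i$,

$$\text{(C1)}\ \ \sum_{i:A_i=C}y_i=\sum_{i:B_i=C}y_i,\qquad\text{(C2)}\ \ p_C\ge1,\qquad\text{(C3)}\ \ 0\le y_i\le a_ik_i.$$

Limit prices at or near zero can make the first two sums infinite, and the formula can then be undefined. We first assume that these sums are finite, and treat the remaining case in Remark 4.3.

**Theorem 4.2** (Ramseyer et al. [2024]). *The program is convex and feasible, and $\Phi\ge0$ on its feasible set. Every feasible point with $\Phi=0$ is an equilibrium with positive prices. If such an equilibrium exists, the minimum of $\Phi$ is $0$.*

We use one standard fact: if $h$ is convex, so is its perspective $(v,w)\mapsto w\,h(v/w)$ for $w>0$ [Boyd and Vandenberghe 2004, §3.2.6]. We write $\ln^+=\max(0,\ln)$.

*Proof.* The constraints are linear and hold at $p=\mathbf 1$, $y=0$. Dropping the index, entry $i$ contributes to $\Phi$ the amount

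$$\phi=a\int_0^k\ln^+\frac{\rho}{R(u)}\,du+a\int_0^{t}\ln R(u)\,du. \tag{3}$$

For $i\in\mathcal J$ this is the substitution $u=S(r)$. For $i\in\mathcal K$ it holds because $R$ is constant.

*Convexity.* The first term of (3) is the integral of $\max\{0,\ a\ln(a/b)-a\ln R(u)\}$. This is convex in $(a,b)$, because $a\ln(a/b)$ is the perspective of $x\ln x$. The second term is the perspective of $t\mapsto\int_0^t\ln R$, which is convex because $R$ is nondecreasing.

*Optimal value.* Substituting $\ln R=\ln\rho+\ln^+(R/\rho)-\ln^+(\rho/R)$ in the second term of (3) gives

$$\phi=y\ln\rho+a\int_0^t\ln^+\frac{R(u)}{\rho}\,du+a\int_t^k\ln^+\frac{\rho}{R(u)}\,du. \tag{4}$$

By (C1), $\sum_i y_i\ln\rho_i=\sum_i y_i(\ln p_{A_i}-\ln p_{B_i})=0$. Therefore, on the feasible set,

$$\Phi=\sum_i a_i\left(\int_0^{t_i}\ln^+\frac{R_i(u)}{\rho_i}\,du+\int_{t_i}^{k_i}\ln^+\frac{\rho_i}{R_i(u)}\,du\right)\ \ge\ 0. \tag{5}$$

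Since each $R_i$ is monotone, all these integrals vanish exactly when the right side of (2) holds for every $i$. That is, $\Phi=0$ exactly when $t_i\in S_i(\rho_i)$ for all $i$.

Dividing (C1) by $p_C$ gives conservation of asset $C$. So the feasible zeros of $\Phi$ are precisely the equilibria with $p\ge\mathbf 1$. Any equilibrium can be rescaled to satisfy this bound. ∎

In (5), the first integral penalizes units sold below their limit price. The second penalizes units left unsold although the market price exceeds their limit.

**Remark 4.3 (Limit Prices at Zero).** If the first integral of (3) diverges, as it does when $r_i=0$, we cancel the opposite infinities by taking (4) as the definition of $\phi$. Its value lies in $(-\infty,+\infty]$. The argument from (4) onward is unchanged.

For convexity, replace $R$ by $\max(R,\varepsilon)$, to which (3) and its convexity proof apply. As $\varepsilon\downarrow0$, the first integral of (4) is eventually constant and the second converges monotonically. So $\phi$ is a pointwise limit of convex functions, and is convex.

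## 5 Conclusion and Open Problems

Both impossibility theorems follow from one observation: an order that exactly exhausts the CFMMs at some price leaves a Pareto optimal exchange no choice. The correctness of the convex program follows from the identity (5).

**Open Problems:** Our examples rule out exact Pareto optimality, but they do not determine the worst-case loss that PPC or LCR imposes on limit orders. The proof in §4 assigns one limit price to each unit of stock. We do not know a substitute for this step when an agent trades three or more assets.

## References

- S. Boyd and L. Vandenberghe. 2004. *Convex Optimization*. Cambridge University Press.
- E. Budish, P. Cramton, and J. Shim. 2015. The high-frequency trading arms race: Frequent batch auctions as a market design response. *Quarterly Journal of Economics* 130(4).
- N. R. Devanur, J. Garg, and L. A. Végh. 2016. A rational convex program for linear Arrow-Debreu markets. *ACM Transactions on Economics and Computation* 5(1). arXiv:1307.8037.
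- Y. Li, E. Shi, and M. Zhang. 2026. A trilemma in AMM mechanism design. arXiv:2605.27602.
- Z. Peng. 2026. Uniform-price mechanism design for automated market makers. arXiv:2610.23547.
- G. Ramseyer, M. Goyal, A. Goel, and D. Mazières. 2024. Augmenting batch exchanges with constant function market makers. In *EC '24*. arXiv:2210.04929.
- W. H. Young. 1912. On classes of summable functions and their Fourier series. *Proceedings of the Royal Society A* 87.
- S. A. Yuhjtman. 2023. Walraswap: equilibrium-based decentralized exchange integrating external AMM liquidity. arXiv:2310.12255, revised version.

## A Locally Computable Response on Coherent Inputs

This appendix is not needed for Theorem 1.2. It adapts the three-asset example of Ramseyer et al. [2024], and it also avoids classifying trading rules.

**Proposition A.1.** *Pareto optimality and LCR are incompatible even on batches of price coherent constant product CFMMs.*

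*Proof.* Let $P$ trade $(A,B)$ and let $Q$ trade $(B,D)$. Both use the product of their reserves and start at $(1,3)$, so they are coherent with $q=(9,3,1)$. Either one can buy $t>0$ units of its first asset at rate $\rho$ exactly when

$$\rho\le 3/(1+t). \tag{6}$$

Both batches below contain the order $M=(B,D,2,0)$, whose utility is $2p_B/p_D$.

*First batch.* Add the order $L=(A,D,3,1)$. Every equilibrium has $p_A\le p_D$, since otherwise $L$ would demand more than the 3 units of $D$ in the market. So the utility of $L$ is always 3. There is an equilibrium at unit prices in which only $M$ and $Q$ trade. Hence a Pareto optimal equilibrium has $p_B\ge p_D\ge p_A$.

By (6), $Q$ buys at most the 2 units of $B$ that $M$ sells, so $P$ buys some amount $s\ge0$ of $B$. It pays at least $s$ units of $A$, and $(1-s)(3+s)<3$ for $s>0$. Thus $P$ does not trade and $Q$ buys exactly 2 units. By (6), $p_B=p_D$. The exchange therefore chooses prices proportional to $(\sigma,1,1)$ for some $0<\sigma\le1$, and leaves $P$ idle.

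*Second batch.* Replace $L$ by $(A,B,k,0)$, where $k=3/\sigma-1>0$. In every equilibrium, $P$ buys $k$ units of $A$ and $Q$ buys 2 units of $B$. By (6), the possible prices are exactly those with $p_A/p_B\le\sigma$ and $p_B/p_D\le1$. Pareto optimality makes both bounds tight.

The prices are again proportional to $(\sigma,1,1)$, but now $P$ trades. This contradicts LCR. ∎
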